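\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bS}{\overline\Sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Alexandrov's theorem for capillary sets of finite perimeter]
{Alexandrov's theorem for anisotropic capillary sets of finite perimeter,
and its failure in the hydrophilic range}
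\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every volume-constrained critical point of the anisotropic
capillary energy in the half-space, among sets of finite perimeter, is a finite
union of Wulff shapes and truncated Wulff shapes, provided that the wetting
coefficient is at least an explicit threshold. No regularity of the set and no
symmetry of the anisotropy is assumed. For sets which are Lipschitz along the
wall, the conclusion holds for all wetting coefficients. In ambient dimension
at least three, the threshold is optimal for every smooth axially symmetric
anisotropy. In particular, for the classical capillary energy, rigidity holds
exactly when the contact angle is at least $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

A drop or a crystal at rest on a flat wall is modelled by a critical point of
a free energy under a volume constraint. The natural domain of this energy is
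the class of sets of finite perimeter, and one would like to know all critical
points in that class.

Let $\HH=\{x_{n+1}>0\}\subset\R^{n+1}$, let $\Pi=\p\HH$ be the wall, and write
$E_1,\dots,E_{n+1}=E$ for the standard basis. Let $F$ be a positive $C^2$
function on $\Sn$ with $\nabla^2F+F\,\mathrm{Id}>0$, extended one-homogeneously,
and let $\Phi=DF$ be its Cahn-Hoffman map. For a set $\Om\subset\HH$ of finite
perimeter and finite positive volume, put $\Sigma=\p^*\Om\cap\HH$ and denote by
$\nu$ the outer unit normal. The free energy is
\[
\mathcal E(\Om)=\int_\Sigma F(\nu)\,d\cH^n+\om_0\,\cH^n(\p^*\Om\cap\Pi),
\qquad \om_0\in(-F(E),F(-E)).
\]
We call $\Om$ \emph{critical} if, for some $\lambda\in\R$, the first variation
of $\mathcal E(\Om)-\lambda|\Om|$ vanishes along every compactly supported
$C^1$ vector field tangent to $\Pi$. A \emph{Wulff shape} is a translated and
dilated copy of the open convex set bounded by $\Phi(\Sn)$. An
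\emph{$\om_0$-Wulff shape} is the part in $\HH$ of a Wulff shape which crosses
$\Pi$ according to Young's law $-\Phi(\nu)\cdot E=\om_0$. For $F\equiv1$ it is
a spherical cap with contact angle $\theta$, where $\cos\theta=-\om_0$.

When $\bS$ is a compact embedded $C^2$ hypersurface transversal to $\Pi$,
critical sets were classified by Wente \cite{W} for $F\equiv1$, and by
Jia-Wang-Xia-Zhang \cite{JWXZ} for all $F$ and $\om_0$. The corresponding
results for closed hypersurfaces are due to Alexandrov \cite{A} and
He-Li-Ma-Ge \cite{HLMG}. They were extended to sets of finite perimeter by
Delgadino-Maggi \cite{DM} and, for even $F$ and under a density assumption, by
De Rosa-Kolasi\'nski-Santilli \cite{DKS}. In the isotropic capillary problem,
Xia-Zhang \cite{XZ} allowed a small singular set while keeping the contact line
smooth.

The closest result to ours is that of De Rosa-Neumayer-Resende \cite{DNR}. For
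$F\equiv1$ they proved rigidity of all critical sets when
$\pi/2\le\theta<2\pi/3$. For $\theta\ge2\pi/3$ they assumed that the set where
$\bS$ touches $\Pi$ tangentially is $\cH^n$-null. They also treated even
$F\in C^{2,\alpha}$ with $\om_0\ge0$, under the same assumption and additional
interior density assumptions. Interior density bounds have since become
available through the anisotropic Michael-Simon inequalities of
Firester-Tsiamis \cite{FT} and De Philippis-Gennaioli-Pigati-Rindler
\cite{DGPR}. Tangential contact, non-even $F$, and the whole hydrophilic range
$\om_0<0$ are not covered by these results.

Our main result involves the number
\begin{equation}\label{omF}
\om_F=\max\{-\Phi(z)\cdot E:\ z\in\Sn,\ \Phi(z)\cdot E=\Phi(-z)\cdot E\}
\in(-F(E),F(-E)).
\end{equation}
If $F$ is even, then $\om_F=0$.

\begin{theorem}\label{main}
Let $\om_0\in(-F(E),F(-E))$ and let $\Om\subset\HH$ be critical. Assume one of
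the following.
\begin{itemize}
\item[(a)] $\om_0\ge\om_F$.
\item[(b)] Near each point of $\bS\cap\Pi$, the set $\Om$ is the subgraph of a
Lipschitz function in some orthonormal coordinates.
\end{itemize}
Then, up to a null set, $\Om$ is a finite disjoint union of Wulff shapes and
$\om_0$-Wulff shapes of the same radius.
\end{theorem}

Case (b) contains \cite[Theorem 1.1]{JWXZ}. Case (a) contains the three
rigidity theorems of \cite{DNR} and removes their additional hypotheses. One
might expect the conclusion to hold without (a) or (b). This is false.

\begin{theorem}\label{counter}
Let $n\ge2$, and let $F\in C^\infty(\Sn)$ depend only on $z_{n+1}$. For every
$\om_0\in(-F(E),\om_F)$ there is a bounded critical set for which the
conclusion of Theorem \ref{main} fails. It consists of finitely many disjoint
drops, each bounded by $\Pi$ and a $C^{1,1/4}$ graph, and one of these drops is
a ring.
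\end{theorem}

\begin{corollary}
Let $n\ge2$ and $F\equiv1$. Every critical set is a finite disjoint union of
balls and spherical caps with contact angle $\theta$ if and only if
$\theta\ge\pi/2$.
\end{corollary}

We do not know whether $\om_F$ is optimal when $F$ has no axial symmetry.

Theorem \ref{main} is proved by the method of Montiel-Ros \cite{MR}, with the
shifted Wulff shapes of \cite{JWXZ} and in the nonsmooth spirit of
\cite{DM,DKS,DNR}. Two facts about the wall are needed. The first is a lower
density bound up to $\Pi$ (Proposition \ref{density}), which makes tangential
contact negligible for every $\om_0$. The second is a one-sided Young's law
(Proposition \ref{young}). The use of such a law, and the idea of finding a
half-hyperplane in a blow-up by tilting, come from \cite{DNR}. We need only one
half-hyperplane, and we show that the horizontal force it carries is already
too large.

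It was observed in \cite{DNR} that, for acute angles, several sheets can
balance along a contact line without obeying Young's law. Theorem \ref{counter}
realizes such junctions in a bounded configuration: a ring under tension holds
together many slightly compressed caps. The balancing of forces is inspired by
Kapouleas \cite{K}, while each contact is described by a thin obstacle problem,
as in Hertz's theory of elastic contact.

In Section \ref{prelim} we collect consequences of the first variation formula.
Section \ref{sHK} contains the density estimate and a Heintze-Karcher type
inequality. Theorem \ref{main} is proved in Section \ref{sAlex} and Theorem
\ref{counter} in Section \ref{sCounter}.

\section{Preliminaries}\label{prelim}

Following \cite{JWXZ}, let $E^F=\Phi(E)/F(E)$ if $\om_0\le0$ and
$E^F=-\Phi(-E)/F(-E)$ if $\om_0>0$, so that $E^F\cdot E=1$. Set
\[
G(z)=F(z)+\om_0\,z\cdot E^F,\qquad \Psi=DG=\Phi+\om_0E^F .
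\]
By \cite[Proposition 3.2]{JWXZ}, $G>0$ on $\Sn$. Let $K\ni0$ be the open convex
set bounded by $\Psi(\Sn)$ and let $G^o$ be its gauge. Then $G$ is the support
function of $K$, and $G^o$ is $C^2$ away from $0$. The $\om_0$-Wulff shapes of
radius one are the sets $(c+K)\cap\HH$ with $c\in\Pi$.

Let $\mu=\cH^n\llcorner\Sigma$, so that $\spt\mu=\bS$. The divergence theorem
gives $\mathcal E(\Om)=\int G(\nu)\,d\mu$. Hence $\Om$ is critical if and only if
\begin{equation}\label{fv}
\delta J[X]:=\int\big(G(\nu)\dv X-\nu\cdot D_{\Psi(\nu)}X-\lambda X\cdot\nu\big)\,d\mu=0
\end{equation}
for all $X\in C_c^1$ with $X_{n+1}=0$ on $\Pi$. Take $X=x\,\zeta(x/R)$ with a
cut-off function $\zeta$, use $\int X\cdot\nu\,d\mu=\int_\Om\dv X$, and let
$R\to\infty$. This gives $n\int G(\nu)\,d\mu=(n+1)\lambda|\Om|$, so $\lambda>0$.
From now on we scale so that $\lambda=n$. We obtain the Minkowski type formula
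\begin{equation}\label{mink}
\int G(\nu)\,d\mu=(n+1)|\Om| .
\end{equation}

Since $G$ need not be even, we combine \eqref{fv} with the fact that $\Sigma$
is a boundary. For $m\ne0$ put $a_m=\Psi(-m)$, $v_m=\Psi(m)-\Psi(-m)$ and
\[
P_m(\nu)=(G(\nu)-a_m\cdot\nu)\,v_m-(v_m\cdot\nu)(\Psi(\nu)-a_m),\qquad
Q(\nu,m)=P_m(\nu)\cdot m .
\]

\begin{lemma}\label{Qlem}
We have $Q(\nu,m)\ge0$, with equality only if $\nu$ is parallel to $\pm m$.
Moreover, let $\mathcal D=\Pi\setminus\p^*\Om$ be the dry part of the wall and
$b_m=(a_m\cdot E)v_m-(v_m\cdot E)a_m$. Then for $\psi\in C^1_c(\R^{n+1})$,
\begin{equation}\label{flux}
\delta J[\psi v_m]=\int\big(P_m(\nu)\cdot\nabla\psi-n\psi\,v_m\cdot\nu\big)d\mu
-\int_{\mathcal D}b_m\cdot\nabla\psi\,d\cH^n .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t\in[0,1]$ with $\Psi(\nu)\cdot m=(a_m+tv_m)\cdot m$. Then
$Q=(v_m\cdot m)\big(G(\nu)-\nu\cdot(a_m+tv_m)\big)$. The point $a_m+tv_m$ lies
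in $\overline K$, and in $K$ unless $t\in\{0,1\}$. This proves the first claim.

The field $Y=(v_m\cdot\nabla\psi)a_m-(a_m\cdot\nabla\psi)v_m$ is divergence
free, and $Y\cdot E=b_m\cdot\nabla\psi$ has zero integral over $\Pi$ because
$b_m$ is horizontal. Hence
$\int Y\cdot\nu\,d\mu=-\int_{\mathcal D}b_m\cdot\nabla\psi$. For $X=\psi v_m$,
the first two terms in \eqref{fv} add up to $P_m(\nu)\cdot\nabla\psi+Y\cdot\nu$.
\end{proof}

The next lemma is a weak maximum principle. For even $G$, compare \cite{DDH}.

\begin{lemma}\label{maxp}
Let $x_0\in\bS\cap\HH$. Let $h$ be $C^2$ near $x_0$, with $\nabla h(x_0)\ne0$,
and suppose that $h|_{\bS}$ has a local minimum at $x_0$. Put
$H^\pm=\tr\big(D^2G(\pm\nabla h)D^2h\big)(x_0)$.
\begin{itemize}
\item[(i)] We have $H^+\ge n$ or $H^-\ge-n$.
\item[(ii)] Suppose also that $x_0\in\Sigma$, that $\nu=\nabla h/|\nabla h|$ at
$x_0$, and that for some $C$ and all small $r$,
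$\mu\big(B_r(x_0)\cap\{h\le h(x_0)+Cr^2\}\big)\ge r^n/C$. Then $H^+\ge n$.
\end{itemize}
\end{lemma}

Note that $H^+=\dv\Psi(\nabla h)$ is the anisotropic mean curvature of the
level set of $h$.

\begin{proof}
After adding $\delta|x-x_0|^2$, with $\delta\to0$ at the end, we may assume
$h(x_0)=0$ and $h\ge\delta|x-x_0|^2$ on $\bS$ near $x_0$. Let $a=a_{\nabla h}$
and $v=v_{\nabla h}$. For small $s$ let $\psi=(s-h)_+^2$ and $X=\psi v$, cut off
outside a fixed neighbourhood of $x_0$. The field $Y^i=\p_j(a^iX^j-X^ia^j)$ is
continuous and divergence free. Subtracting $\int Y\cdot\nu\,d\mu=0$ from
\eqref{fv}, we get
\begin{gather*}
\int\psi\,\ell(x,\nu)\,d\mu=2\int(s-h)_+Q(\nu,\nabla h)\,d\mu
\ge\frac2s\int\psi\,Q(\nu,\nabla h)\,d\mu,\\
\ell=(G(\nu)-a\cdot\nu)\dv v+(v\cdot\nu)(\dv a-n)-\nu\cdot D_{\Psi(\nu)-a}v-\nu\cdot D_va .
\end{gather*}
Lift the probability measures $\psi\mu/\int\psi\,d\mu$ by $x\mapsto(x,\nu(x))$,
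and let $s\to0$ along a subsequence. The limit is concentrated on the two
points $(x_0,\pm e)$, where $e=\nabla h(x_0)/|\nabla h(x_0)|$, and $\ell$ has
nonnegative mean with respect to it. At $x_0$ the derivatives of $a$ and $v$
take values in $e^\perp$, while $\dv a=-H^-$ and $\dv v=H^++H^-$. Hence
$\ell(x_0,\pm e)=(v\cdot e)(H^\pm\mp n)$, which proves (i).

In case (ii) we have $\int\psi\,d\mu\ge cs^{2+n/2}$. On the other hand
$\int\psi|\nu-e|\,d\mu=o(s^{2+n/2})$, because $x_0\in\p^*\Om$. So the limit is
concentrated on $(x_0,e)$.
\end{proof}

\section{Density estimate and Heintze-Karcher type inequality}\label{sHK}

In this section $\Om$ is any critical set, and neither (a) nor (b) is assumed.

\subsection{Density estimate}
We use the following case of \cite[Theorem 1.1]{DGPR}. \emph{Let $\mathcal K$
be a compact convex set of $N\times(n+1)$ matrices, $N\ge n+1$, all of rank at
least $n$. Let $M\subset\R^{n+1}$ be a Borel set with $\cH^n(M)<\infty$, let
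$\gamma=\vartheta\,\cH^n\llcorner M$ be a finite positive measure, and let
$T:M\to\mathcal K$ be such that the row-wise divergence of $T\gamma$ is a finite
measure. Then}
\[
\gamma(\R^{n+1})\le C(\mathcal K)\,\cH^n(M)^{1/n}\,|\dv(T\gamma)|(\R^{n+1}).
\]
We apply this to the linear maps
\[
T(\nu)m=\big(G(\nu)m-(\Psi(\nu)\cdot m)\nu,\ \nu\wedge m\big).
\]
For fixed $m$, $Q(\nu,m)$ is a linear function of $T(\nu)m$. So if the average
of $T$ with respect to a probability measure on $\Sn$ annihilates a unit vector
$m$, then this measure is concentrated on $\{\pm m\}$ by Lemma \ref{Qlem}. Thus
all averages have rank at least $n$. Also, \eqref{fv} and the divergence
theorem give $\int T(\nu)\nabla\varphi\,d\mu=(n\int\varphi\nu\,d\mu,0)$ for
$\varphi\in C_c^1(\HH)$. Therefore, for such $\varphi\ge0$,
\[
\int\varphi\,d\mu\le C\mu(\{\varphi>0\})^{1/n}\int(|\nabla\varphi|+\varphi)\,d\mu .
\]
Hence $f(r)=\mu(B_r(x))$ satisfies $f\le Cf^{1/n}(f'+f)$ for a.e.\ $r<x_{n+1}$.
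Integration yields
\begin{equation}\label{intdens}
\mu(B_r(x))\ge cr^n\qquad\text{for }x\in\bS,\ r\le\min\{1,x_{n+1}\}.
\end{equation}

To reach the wall we use the argument of Allard's strong constancy lemma
\cite{All}. A bar over a point or vector denotes its projection onto $\Pi$.

\begin{lemma}\label{flat}
Let $x_j\in\Pi$, $r_j\to0$, $\Sigma_j=(\Sigma-x_j)/r_j$ and
$\mu_j=\cH^n\llcorner\Sigma_j$. Suppose that
$0<\mu_j(B_4)\le4^{n+1}\mu_j(B_1)$ and that $x_{n+1}\to0$ uniformly on
$\Sigma_j\cap B_3$. Then the projection of $\Sigma_j\cap B_3$ covers
$\Pi\cap B_1$ up to a set whose $\cH^n$-measure tends to zero.
\end{lemma}

\begin{proof}
Let $\hat\mu_j=\mu_j/\mu_j(B_1)$, and let $0\le\zeta\in C^\infty_c(B_3)$ equal
$1$ on $B_2$. Formula \eqref{flux} with $m=E$ and $\psi=\zeta x_{n+1}$ gives
$\int\zeta Q(\nu,E)\,d\hat\mu_j\to0$. Hence $\int\zeta|\bar\nu|\,d\hat\mu_j\to0$.

Let $\gamma_j$ be the projection of $\zeta G(\nu)\hat\mu_j$ onto $\Pi$. Testing
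\eqref{fv} with horizontal fields $\zeta(x)Z(\bar x)$, we find
$D\gamma_j=\dv A_j+b_j$, where the measures $A_j,b_j$ satisfy $|A_j|(\Pi)\to0$,
$|b_j|(\Pi)\le C$ and $|b_j|(B_{3/2})\to0$. So, along a subsequence, $\gamma_j$
converges weakly on $B_{3/2}$ to a constant $c_0>0$.

Mollify $\gamma_j,A_j,b_j$ at a scale below $1/j$. Take the scale so small that
the mollification $f_j$ of $\gamma_j$ is less than $c_0/2$ outside the
projection of $\Sigma_j\cap B_3$, except on a set of measure $1/j$. Then
\[
f_j=\Delta^{-1}\dv\dv A_j+\Delta^{-1}\dv b_j .
\]
The first term tends to zero in distributions, and also in measure by the weak
$(1,1)$ Calder\'on-Zygmund estimate. The second is precompact in
$L^1_{\rm loc}$. Thus $f_j\to c_0$ in measure on $B_1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{density}
There are $c,r_0>0$ such that $\mu(B_r(x))\ge cr^n$ for all $x\in\bS$ and
$r\le r_0$. Consequently $\bS$ is compact and $\cH^n(\bS\setminus\Sigma)=0$. In
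particular $\cH^n(\bS\cap\Pi)=0$.
\end{proposition}

\begin{proof}
If $\eps$ is small enough, then for $x\in\Pi$ and $r\le\eps$,
\[
\mu(B_{4r}(x))\le\eps r^n\quad\Longrightarrow\quad
\mu(B_r(x))\le4^{-n-1}\mu(B_{4r}(x)).
\]
Indeed, a sequence of counterexamples with $\eps\to0$ would satisfy the
hypotheses of Lemma \ref{flat}, by \eqref{intdens}, while its projections would
have measure tending to zero.

Suppose that $\mu(B_{4r}(\bar x))\le\eps r^n$ for some $x\in\Sigma$ with
$x_{n+1}<r\le\eps$. Iterating, we get
$\mu(B_{2x_{n+1}}(\bar x))\le C\eps x_{n+1}^n$, which contradicts
\eqref{intdens} for small $\eps$. So $\mu(B_{5r}(x))\ge\eps r^n$ for such $x$.
Together with \eqref{intdens}, this proves the bound on $\Sigma$, and hence on
$\bS$. The other claims hold because $\mu$ is finite and has density zero
$\cH^n$-a.e.\ outside $\Sigma$.
\end{proof}

We may therefore take $\Om$ to be a union of components of $\HH\setminus\bS$.
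It is then open and bounded.

\subsection{Heintze-Karcher type inequality}
Define
\[
d(y)=\min_{x\in\bS}G^o(x-y),
\]
and call a minimizer $x$ a \emph{foot} of $y$. If $y\in\Om$, then
$(y+d(y)K)\cap\HH\subset\Om$. Let $\Om_0$ be the set of points of $\Om$ which
have a foot in $\HH$.

\begin{proposition}\label{HK}
Almost every $y\in\Om_0$ has a unique foot $\pi(y)$, which lies in $\Sigma$ and
satisfies $y=\pi(y)-d(y)\Psi(\nu(\pi(y)))$. For every Borel function $f\ge0$,
\begin{equation}\label{eqHK}
\int_{\Om_0}f(\pi(y),d(y))\,dy\le\int\!\!\int_0^1f(x,t)\,G(\nu(x))(1-t)^n\,dt\,d\mu(x).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The function $d$ is locally semiconcave in $\Om$. Where it is
differentiable, the foot is unique, $-\nabla d=e/G(e)$ for a unit vector $e$,
and $\pi(y)=y+d\,\xi$ with $\xi=\Psi(e)$. By Alexandrov's differentiability
theorem, at a.e.\ $y\in\Om_0$ the function $d$ has a second order expansion and
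$\nabla d$ is differentiable relative to its domain. Fix such a point $y$, and
let $x=\pi(y)$.

Differentiating $G(-\nabla d)=1$ gives $D^2d\,\xi=0$. So
$D\xi=-D^2G(-\nabla d)D^2d$ annihilates $\xi$, and on $e^\perp$ it is
diagonalizable with real eigenvalues $k_i$. Since $d\le G^o(x-\cdot)$ with
equality at $y$, we have $1+dk_i\ge0$.

For $\eps>0$ let $M_\eps$ be the level set through $y$ of the second order
Taylor polynomial of $d$ minus $\eps|\cdot-y|^2$. Near $y$ we have $d\ge d(y)$
on $M_\eps$. With respect to the unit normal $N$ with $N(y)=e$, its anisotropic
principal curvatures at $y$ satisfy $k_i^\eps>k_i$ and $k_i^\eps\to k_i$. Hence
$(z,s)\mapsto z+s\Psi(N(z))$ is a $C^1$ diffeomorphism from a neighbourhood of
$(y,d(y))$ in $M_\eps\times\R$ onto a neighbourhood of $x$. The function $h=s$
has the $C^1$ gradient $N/G(N)$, so it is $C^2$. By the definition of $d$, we
have $h\ge d(y)=h(x)$ on $\bS$ near $x$. The level set of $h$ has at $x$ the
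anisotropic principal curvatures
\[
\kappa_i^\eps=k_i^\eps/(1+dk_i^\eps)<1/d .
\]
Both numbers $H^\pm$ in Lemma \ref{maxp} have the form $\sum c_i\kappa_i^\eps$
with $1/C\le c_i\le C$. So part (i) of that lemma gives
$\kappa_i^\eps\ge-C(1+1/d)$. Letting $\eps\to0$, we find that $1+dk_i>0$, and
that $\kappa_i=k_i/(1+dk_i)$ satisfies $0<1-d\kappa_i\le C$.

\textbf{Step 2.} The differential of $\Theta=(\pi,d)$ maps $\xi$ to $(0,-1)$ and
$\tau\in e^\perp$ to $(\tau+d\,D\xi\,\tau,0)$. Its Jacobian is therefore
$\prod_i(1+dk_i)/G(e)>0$. The area formula applies, since the set of points
considered in Step 1 is a countable union of sets on which $\Theta$ is
Lipschitz. As $(\bS\setminus\Sigma)\times\R$ is $\cH^{n+1}$-null, we get
$\pi(y)\in\Sigma$ for a.e.\ $y\in\Om_0$. For such $y$ the inner tangent Wulff
shape forces $\nu(\pi(y))=e$. So $\Theta$ is injective on a Borel set of full
measure in $\Om_0$. If $Z\subset\Sigma\times(0,\infty)$ is the image of that
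set, then
\begin{equation}\label{area}
\int_{\Om_0}f(\pi,d)\,dy=\int_Zf(x,t)\,G(\nu)\prod_{i=1}^n(1-t\kappa_i)\,dt\,d\mu .
\end{equation}

\textbf{Step 3.} Let $y,x,h$ be as in Step 1, with $x\in\Sigma$. For small $r$,
a.e.\ $z\in B_r(y)$ lies in $\Om_0$ and satisfies
$|\pi(z)-x|+|e(z)-e(y)|+|d(z)-d(y)|\le Cr$. Since $x\notin z+d(z)K$, we have
$(\pi(z)-x)\cdot e(z)\le Cr^2$. Hence $h(\pi(z))\le h(x)+Cr^2$, and
\eqref{area} gives
\[
|B_r|\le Cr\,\mu\big(B_{Cr}(x)\cap\{h\le h(x)+Cr^2\}\big).
\]
By Lemma \ref{maxp}(ii), $\sum\kappa_i^\eps\ge n$, and thus $\sum\kappa_i\ge n$.
As all factors $1-t\kappa_i$ are positive, we conclude that $t<1$ on $Z$. By
the AM-GM inequality, $\prod(1-t\kappa_i)\le(1-t)^n$.
\end{proof}

\section{Alexandrov type theorem}\label{sAlex}

We first show that a foot on the wall can only be a point of tangential contact.

\begin{proposition}\label{young}
Assume (a) or (b). If $y\in\Om$ has a foot $x_0\in\Pi$, then
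$x_0=y+d(y)\Psi(-E)$.
\end{proposition}

\begin{proof}
Let $x_0=0=y+d(y)\Psi(e)$, so that $\Psi(e)\cdot E<0$. Suppose that $e\ne-E$.
After rotating the horizontal coordinates, $e$ is a positive multiple of
$m_{\sigma_0}$ for some $\sigma_0$, where $m_\sigma=E_1+\sigma E$. Write
$x=(x_1,x'',x_{n+1})$. The function $\eta(\sigma)=\Psi(m_\sigma)\cdot E$ is
strictly increasing, and $\eta(\sigma_0)<0$. Since $\bS\cup\mathcal D$ avoids
$y+d(y)K$,
\begin{equation}\label{wedge}
x\cdot m_{\sigma_0}\ge-C|x|^2\qquad\text{on }\bS\cup\mathcal D .
\end{equation}
Define
\[
\sigma_1=\inf\{\sigma:\ x\cdot m_\sigma\ge-C_\sigma|x|^2\text{ on }\bS
\text{ for some }C_\sigma\}\le\sigma_0 .
\]
We shall reach a contradiction by proving that $\sigma_1$ is finite and
$\eta(\sigma_1)\ge0$.

\textbf{Step 1: $\sigma_1>-\infty$.} By Proposition \ref{density} there are
$r_j\to0$ with $\mu(B_{4r_j})\le4^{n+1}\mu(B_{r_j})$. If $\sigma_1=-\infty$, then
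$x_{n+1}\le o(1)$ and $x_1\ge-o(1)$ on $(\Sigma/r_j)\cap B_3$. This contradicts
Lemma \ref{flat}.

Let $N=m_{\sigma_1}/|m_{\sigma_1}|$ and $\Lambda=\HH\cap N^\perp$. All limit
points of $\bS/r$ as $r\to0$ lie in $\{x\cdot N\ge0\}$. The wedge
$\mathcal W=\HH\cap\{x\cdot N<0\}$ is connected and contains
$\HH\cap\{x\cdot e<0\}$. Hence each of its compact subsets lies in $\Om/r$ for
small $r$.

\textbf{Step 2: $\operatorname{dist}(z,\bS/r)\to0$ for every $z\in\Lambda$.}
Let $A$ be the linear map which fixes $\Pi$ pointwise and sends $z$ to $E$, and
let $\varrho(x)=|A(x-z)|$. The ellipsoid $\{\varrho<1\}\subset\HH$ is tangent to
$\Pi$ at $0$. Suppose that $\bS/r$ misses $\{\varrho<\delta\}$ along a sequence
$r\to0$. For $\sigma>\sigma_1$ put
\[
b=e^{-M\varrho^2}-e^{-M},\qquad h=x\cdot m_\sigma+C_\sigma r|x|^2-\eps b .
\]
As $\nabla\varrho\cdot(x-z)=\varrho$, the vector $\nabla\varrho$ is not parallel
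to $N$ on the compact set $N^\perp\cap\{\delta\le\varrho\le1\}$. Fix $M$ so
large that $\tr(D^2G(\pm m_{\sigma_1})D^2b)>0$ on this set. Then choose $\eps$,
$\sigma-\sigma_1$ and $r$ small, in this order.

A negative minimum of $h$ on $\bS/r$ would be attained at a point with
$\delta\le\varrho<1$ and $0\le x\cdot m_\sigma+C_\sigma r|x|^2\le\eps$. This
point is close to $N^\perp$, and there $\nabla h$ is close to $m_{\sigma_1}$.
So $H^\pm\le-c\eps<-nr$, contrary to the rescaled Lemma \ref{maxp}(i). Hence
$h\ge0$ on $\bS/r$. But $b=c_Mx_{n+1}+O(|x|^2)$ with $c_M>0$. Thus
$\sigma-\eps c_M\ge\sigma_1$, which is false for $\sigma$ close to $\sigma_1$.

\textbf{Step 3.} We claim that for continuous, compactly supported $\varphi\ge0$,
\begin{equation}\label{sheet}
\liminf_{r\to0}r^{-n}\int\varphi(x/r,\nu)\,d\mu\ge\int_\Lambda\varphi(x,N)\,d\cH^n .
\end{equation}
For $x\in\Lambda$ and $0<s<1$ consider $y_r=r(x-s\Psi(N))$. Since
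$\eta(\sigma_1)<0$, we have $y_r/r\in\mathcal W$, so $y_r\in\Om$ for small $r$.
The set $y_r/r+s\overline K$ meets $\{x\cdot N\ge0\}$ only at $x$. By Step 2,
$d(y_r)/r\to s$, the feet of $y_r$ divided by $r$ tend to $x$, and the
corresponding normals tend to $N$. Apply \eqref{eqHK} to
$f(x,t)=\varphi(x/r,\nu)1_{\{t<r\}}/G(\nu)$. Since
$dy_r=r^{n+1}G(N)\,ds\,d\cH^n(x)$, Fatou's lemma gives \eqref{sheet}.

\textbf{Step 4: case (a).} The function $\sigma\mapsto v_{m_\sigma}\cdot E$ is
strictly increasing and vanishes at some $\sigma_*$. Write $m_*=m_{\sigma_*}$
and $v_*=v_{m_*}$. By (a) and \eqref{omF}, $\eta_*:=\eta(\sigma_*)\ge0$. In
particular $\sigma_*>\sigma_0$. Note that $b_{m_*}=\eta_*v_*$.

Fix a smooth nonincreasing $\chi$ with $\chi'=-1$ on $(-\infty,1]$ and $\chi=0$
on $[2,\infty)$. Fix a cut-off function $\zeta(x'')$ which equals $1$ on $B_1$
and is supported in $B_2$; if $n=1$, take $\zeta=1$. For $R\ge1$ let
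\[
\psi_\sigma=\chi\Big(\frac{x\cdot m_\sigma}r\Big)\zeta\Big(\frac{x''}{Rr}\Big),\qquad
Z_r=\{|x_1|+|x_{n+1}|\le r,\ |x''|\le Rr\}.
\]
Let $\sigma>\sigma_0$ be fixed and $r\le R^{-2}$. By \eqref{wedge}, within a
small fixed ball about $0$, the support of $\psi_\sigma$ meets
$\bS\cup\mathcal D$ only inside $Z_{Cr}$. Here and below $C$ is independent of
$R$. For small $r$ we can thus cut $\psi_\sigma$ off outside that ball and use
it in \eqref{flux}.

Choose $\sigma_0<\sigma_-<\sigma_*<\sigma_+$ and $c_\pm>0$ such that
$\sum_\pm c_\pm v_{m_{\sigma_\pm}}$ is horizontal. The functions
$\psi_{\sigma_\pm}$ agree on $\Pi$, so the field
$\sum_\pm c_\pm\psi_{\sigma_\pm}v_{m_{\sigma_\pm}}$ is tangent to $\Pi$. Since
$\sum_\pm Q(\nu,m_{\sigma_\pm})\ge c>0$, formula \eqref{flux} gives
\[
\mu(Z_{r/C})\le CR^{n-1}r^n+C(R^{-1}+r)\,\mu(Z_{Cr}).
\]
For large $R$, iteration yields $\limsup_{r\to0}r^{-n}\mu(Z_r)\le CR^{n-1}$.

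Now use the horizontal field $\psi_{\sigma_*}v_*$ in \eqref{flux}. By the bound
just proved,
\[
r^{-n}\int|\chi'|\zeta\,Q(\nu,m_*)\,d\mu
\le\eta_*(v_*\cdot m_*)\,r^{-n}\int_{\mathcal D}|\chi'|\zeta\,d\cH^n+CR^{n-2}+o(1).
\]
Let $r\to0$. On the right we use $\eta_*\ge0$ and the fact that limit points of
$\mathcal D/r$ satisfy $x_1\ge0$. On the left we use \eqref{sheet}, noting that
on $\Lambda$ we have $x\cdot m_*=(\sigma_*-\sigma_1)x_{n+1}$ and
$d\cH^n=|m_{\sigma_1}|\,dx''dx_{n+1}$. Dividing by $\chi(0)R^{n-1}\int\zeta$ and
letting $R\to\infty$, we obtain
\[
\frac{Q(m_{\sigma_1},m_*)}{\sigma_*-\sigma_1}\le\eta_*\,(v_*\cdot m_*).
\]
As $v_*$ is horizontal, $v_*\cdot m_{\sigma_1}=v_*\cdot m_*$ and
$a_{m_*}\cdot E=\eta_*$. Therefore
\begin{align*}
Q(m_{\sigma_1},m_*)&=(v_*\cdot m_*)\,(\Psi(m_{\sigma_1})-a_{m_*})\cdot(m_{\sigma_1}-m_*)\\
&=(v_*\cdot m_*)(\sigma_*-\sigma_1)(\eta_*-\eta(\sigma_1)).
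\end{align*}
It follows that $\eta(\sigma_1)\ge0$.

\textbf{Step 5: case (b).} Along a subsequence, $\Om/r$ converges to an entire
Lipschitz subgraph. This limit is connected, contains $\mathcal W$, and lies in
$\HH\setminus\Lambda$ by Step 2. So it equals $\mathcal W$. The rescaled
measures $\mu$, lifted to $\R^{n+1}\times\Sn$, have uniformly bounded area
ratios. Hence they subconverge to a measure $\mathcal V$ concentrated on
$\Lambda\times\Sn$.

Use \eqref{flux} with $m=N$ and $\psi=\zeta(x)\,x\cdot N$, where
$\zeta\in C_c^1(\HH)$. In the limit we find $\nu=\pm N$ for $\mathcal V$-a.e.\
$(x,\nu)$. The normals of a Lipschitz graph stay in a compact subset of an open
hemisphere, so only one sign occurs. By the divergence theorem,
$\mathcal V=\cH^n\llcorner\Lambda\otimes\delta_N$. Passing to the limit in
\eqref{fv} with $X=\psi E_1$, we get
\[
\int_\Lambda\big(G(N)E_1-(N\cdot E_1)\Psi(N)\big)\cdot\nabla\psi\,d\cH^n=0
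\qquad\text{for all }\psi\in C^1_c(\R^{n+1}).
\]
The constant vector in the integrand must thus be tangent to $\p\Lambda$. Its
last component vanishes, so $\eta(\sigma_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{young} and \ref{density}, the set $\Om\setminus\Om_0$ lies
in the null set $(\bS\cap\Pi)+\R\Psi(-E)$. So \eqref{eqHK} and \eqref{mink} give
\[
|\Om|\le\frac1{n+1}\int G(\nu)\,d\mu=|\Om| .
\]
By \eqref{area}, equality forces $\kappa_i=1$ a.e., and forces $Z$ to have full
measure in $\Sigma\times(0,1)$. Hence, for a.e.\ $y\in\Om$, we have
$k_i=1/(1-d)$, and the point $c(y)=y-(1-d)\xi$ belongs to
$\mathcal C=\{c\in\overline\Om:d(c)=1\}$. Since $d(y)\ge d(c)-G^o(y-c)$ for
every $c$, we conclude by continuity that
\[
1-d(y)=\min_{c\in\mathcal C}G^o(y-c)\qquad\text{in }\Om .
\]
So $d$ is locally semiconvex as well as semiconcave in
$\Om\setminus\mathcal C$. It is therefore $C^{1,1}_{\rm loc}$ there, and $c(y)$
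is locally Lipschitz. Moreover $Dc=\mathrm{Id}+\xi\otimes\nabla d-(1-d)D\xi=0$
a.e.

On a component $U$ of $\Om\setminus\mathcal C$, the map $c$ is thus constant and
$d=1-G^o(\cdot-c)$. It follows that $U$ is open and relatively closed in the
connected set $((c+K)\cap\HH)\setminus\{c\}$, and so equals it. Since
$c\in\overline\HH$, each component has volume at least $|K\cap\HH|$. Hence there
are finitely many of them.

If $c\in\Pi$, we have an $\om_0$-Wulff shape. If $c\in\HH$, then $c\in\Om$, and
every point in the closure of $(c+\p K)\cap\HH$ is a foot of $c$. Proposition
\ref{young} then shows that $c+K\subset\HH$.
\end{proof}

\begin{remark}
A critical set of finite volume for $\int F(\nu)$ in the whole of $\R^{n+1}$ is
bounded, by \eqref{intdens}. After a translation it satisfies (b) vacuously, so
it is a finite union of Wulff shapes. For even $F\in C^{2,\alpha}$ this also
follows from \cite{DKS} and \cite{FT}.
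\end{remark}

\section{Counterexamples in the hydrophilic range}\label{sCounter}

Let $n$, $F$ and $\om_0$ be as in Theorem \ref{counter}. Then $K$ is a body of
revolution, and $\om_0<\om_F$ means that its equator lies below $\Pi$. Consider
the \emph{cap} $K\cap\HH$, whose base has some radius $a$, and the \emph{ridge}
\[
\{x\in\HH:\ x-x_2E_2\in\tfrac{n-1}nK\}.
\]
Both have anisotropic mean curvature $n$ and satisfy Young's law. On both,
$\nu_{n+1}>0$ up to the wall.

By a \emph{drop} we mean a set $\{0<x_{n+1}<u\}$ over a $C^1$ domain
$W\subset\Pi$, where $u\in C^1(\overline W)$ is positive in $W$, $u=0$ and
$\nabla u\ne0$ on $\p W$, and the graph of $u$ has anisotropic mean curvature
$n$. Let $\eta$ be the outer normal of $W$. Integrating by parts over
$\{u>\delta\}$ and letting $\delta\to0$, we find for $X$ tangent to $\Pi$ that
\begin{equation}\label{press}
\delta J[X]=-\int_{\p W}\mathsf P\,X\cdot\eta\,d\cH^{n-1},\qquad
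\mathsf P=-\Psi(\nu)\cdot E .
\end{equation}
So a finite union of drops with disjoint bounded bases is critical as soon as
the \emph{forces} $\mathsf P\eta\,\cH^{n-1}\llcorner\p W$ add up to the zero
measure.

\begin{remark}
For $F\equiv1$ and some angles there is an explicit example. A radial graph with
$u'=-s/\sqrt{1-s^2}$ has mean curvature $n$ if $(r^{n-1}s)'=nr^{n-1}$. Fix
$r_1\in(0,1)$ and $u(r_1)=0$. Take $s=r$ for $r<r_1$ and $s=r-2r_1^nr^{1-n}$ for
$r>r_1$. The two forces along $r=r_1$ cancel. On the outer part $dr/ds$ is
increasing, so $u$ returns to zero at some $s=\sin\theta\in(0,r_1)$. The cap and
the surrounding annular drop form a critical set for this acute angle $\theta$.
The construction below covers the whole range.
\end{remark}

\subsection{A model contact problem}
Fix $\beta=1/4$. For a measure $p$ on $\R^{n-1}\subset\R^n=\{(y,t)\}$, let $Ip$
be its convolution with twice the fundamental solution of $-\Delta$ in $\R^n$.
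Thus $-\p_tIp=p$ at $t=0^+$. Balls $B_r$ are now taken in $\R^{n-1}$.

\begin{lemma}\label{model}
Given $A\ge1$, there are $f_0,M>0$ with the following property. Let
$f\in[0,f_0]$, and let $g$ satisfy
\begin{equation}\label{gclass}
g(0)=0,\qquad\|g\|_{C^{1,\beta}(\overline B_1)}\le A,\qquad
g\ge1/A\ \text{ on }\overline B_1\setminus B_{1/2}.
\end{equation}
Then there is a unique continuous $p\ge0$, supported in $\overline B_{1/2}$ and
with $\int p=f$, such that $Ip+g$ equals its minimum over $\overline B_1$ on all
of $\spt p$. It satisfies $\|p\|_{C^\beta}\le M$, and it depends continuously on
$(g,f)$ in the uniform topology.
\end{lemma}

\begin{proof}
We may assume $f>0$. Minimize the strictly convex energy
$\frac12\int Ip\,dp+\int g\,dp$ among nonnegative measures of mass $f$ on
$\overline B_1$. By the classical Gauss-Frostman conditions, there is $\gamma$
such that $Ip+g\le\gamma$ on $\spt p$ and $Ip+g\ge\gamma$ quasi-everywhere on
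$\overline B_1$. Averaging over $B_\delta$ gives $\gamma\le A\delta+C_\delta f$,
while $Ip\ge-f$ on $\overline B_1$. Taking first $\delta$ and then $f_0$ small,
we get $\spt p\subset B_{1/2}$ and $|\gamma|\le C$.

By the maximum principle for potentials, $|Ip|\le C$ in the unit ball of $\R^n$.
There $Ip$ solves the thin obstacle problem for the Laplacian, with obstacle
$\gamma-g$ on $\{t=0\}$. By R\"uland-Shi \cite[Theorem 1(i)]{RS}, a solution
with a $C^{1,\beta}$ obstacle, $\beta<1/2$, is locally $C^{1,\beta}$ up to each
side of $\{t=0\}$, with bounds in terms of its $L^2$ norm and the norm of the
obstacle. This gives $\|p\|_{C^\beta}\le M$.

By convexity, any $p$ with the stated property is the minimizer. Continuity
follows from uniqueness and compactness.
\end{proof}

For small $\rho>0$ let $\bar\tau=f_0\rho^n$, and define the set of \emph{loads}
\[
\mathcal P=\Big\{p\ge0:\ \spt p\subset\overline B_{\rho/2},\ \int p\le\bar\tau,\
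\|\rho^{-1}p(\rho\,\cdot)\|_{C^\beta}\le M\Big\}.
\]
It is convex and compact in the uniform topology, and
$\|p\|_{C^\beta}\le M\rho^{3/4}$ on it.

\subsection{Loaded caps and the loaded ring}
Let $\eps=\pi/k$, with $k$ a large integer, and let
$e_\pm=-\sin\eps\,E_1\pm\cos\eps\,E_2$. We work in the sector
$\mathcal S=\{x\cdot e_+<0,\ x\cdot e_-<0\}$, and take all configurations to be
even in each of $x_2,\dots,x_n$. There are two reference surfaces $\Sigma_0$.

The first is the cap. Its \emph{contact points} are $ae$ for
$e\in\{E_1,-E_1,e_+,e_-\}$.

The second is the period $|x_2|\le L$ of the ridge, where $L\in[a/2,a]$. We
regard it as bent into the part in $\mathcal S$ of a \emph{ring}, by the map
\[
x\mapsto\big((R+x_1)\cos(x_2/R),\,(R+x_1)\sin(x_2/R),\,x_3,\dots,x_{n+1}\big),
\qquad R=L/\eps .
\]
Functions on it are $2L$-periodic in $x_2$. Its only contact point is
$(R-\frac{n-1}na)E_1$, with direction $e=-E_1$. Seen from its \emph{centre}
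$RE_1$, it depends smoothly on $(\eps,L)$ up to $\eps=0$, where it is the ridge.

Choose a smooth symmetric field $V$ along $\Sigma_0$, depending smoothly on the
parameters, with $V\cdot\nu>0$. We require $V$ to be horizontal on $\p\Sigma_0$
and to equal $e$ near each contact point. If $w$ is small in $C^1$, then
$\{z+w(z)V(z)\}$ is again a graph over a domain $W\subset\Pi$. This is where
$\om_0<\om_F$ is used. Its energy minus $n$ times the enclosed volume (per
period, for the ring) has the form
$J(w)=\int_{\Sigma_0}\mathcal L(z,w,\nabla w)$, with $\mathcal L$ smooth. We have
$J'(0)=0$ for the cap and $J'(0)=O(\eps)$ for the ring.

Near a contact point we parametrize $\p\Sigma_0$ by its projection $y$ onto
$\Pi\cap e^\perp\cong\R^{n-1}$, with $|y|\le\rho_0$ for a fixed small $\rho_0$.
There $\p W$ is a graph in the direction $e$. Its \emph{height}, measured from
the centre, is
\[
\Gamma(y)=\Gamma^0(y)+w(y).
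\]
For the cap, $\Gamma^0=\sqrt{a^2-|y|^2}$. For the ring, $\nabla\Gamma^0(0)=0$,
and $\Gamma^0$ converges smoothly to a concave function as $\eps\to0$.

Given loads $p_i\in\mathcal P$ at the contact points, we seek $w$ and $c\in\R$
such that
\begin{equation}\label{loaded}
J'(w)\varphi=-\sum_i\int p_i\varphi\,dy-c\int_{\p\Sigma_0}z_1\varphi
\quad\text{for all }\varphi,\qquad\int_{\p\Sigma_0}z_1w=0 .
\end{equation}
Here $z_1$ is the first coordinate before bending. A small $C^{1,\beta}$ solution
defines a drop, and by \eqref{press},
\begin{equation}\label{force}
\mathsf P\,(V\cdot\eta)\,d\cH^{n-1}\llcorner\p W=\sum_ip_i\,dy+cz_1\,d\cH^{n-1}(z).
\end{equation}

\begin{lemma}\label{solve}
There are constants $\kappa,C>0$ and a finite set $\mathcal R\subset[a/2,a]$ such
that the following holds for small $\rho$. For the ring, restrict $L$ to a
compact interval disjoint from $\mathcal R$, and assume $\int p\le\sqrt\eps$. If
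$\eps$ is small, depending on $\rho$ and on this interval, then \eqref{loaded}
has a solution with
\begin{equation}\label{expand}
\|w\|_{C^{1,\beta}}\le C\rho^{3/4},\qquad
\|w+\kappa Ip_i\|_{C^{1,\beta}(B_{\rho_0})}\le C\rho^{3/2}
\ \text{ at each contact point}.
\end{equation}
It depends continuously in $C^1$ on $(p_i,\eps,L)$. For the cap, $\eps=0$ is
allowed, and $w=0$ if the loads vanish. For the ring, $\|w\|_{C^1}\to0$ uniformly
as $\eps\to0$.
\end{lemma}

\begin{proof}
\emph{The kernel.} On the cap and on the ridge, the second variation in terms of
$\psi=\varphi V\cdot\nu$ has the form
\[
\int_{\Sigma_0}\big(D^2G(\nu)[\nabla\psi,\nabla\psi]-\mathsf v\,\psi^2\big)
-\mathsf q\int_{\p\Sigma_0}\psi^2 ,
\]
see for example \cite{GX}. By symmetry, $\mathsf v$ depends only on $x_{n+1}$ and
$\mathsf q$ is constant. The form is coercive on $H^1_0$, since $\nu_{n+1}$ is a
Jacobi field which is positive up to the boundary.

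Decompose $\psi$ into spherical harmonics of degree $l$ and, on the ridge, into
frequencies $\xi\ge0$ in $x_2$. (On the ridge with $n=2$, $l=0,1$ means even or
odd in $x_1$.) Let $\mathsf s(l,\xi)$ be the minimum of the form on such a mode
under the constraint $\int_{\p\Sigma_0}\psi^2=1$. It is strictly increasing in $l$
and in $\xi$, and the mode meets the kernel exactly when $\mathsf s(l,\xi)=0$.
Horizontal translations give $\mathsf s(1,0)=0$. So the only other possibility is
$l=0$ on the ridge, with a single value $\xi_*>0$. This requires
$\xi_*L\in\pi\mathbb N$, which defines $\mathcal R$.

For the cap, and for the ridge with $L\notin\mathcal R$, the kernel in our
symmetry class is therefore spanned by $\varphi_0=\nu_1/(V\cdot\nu)$. Moreover
$\int_{\p\Sigma_0}z_1\varphi_0>0$. By Schauder theory for conormal problems, the
linearization of \eqref{loaded} in $(w,c)$ is invertible, with $w\in C^{1,\gamma}$
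for divergence form data in $C^\gamma$, $0<\gamma<1$. This persists for small
$\eps$.

\emph{Existence.} Write $J'(w)=J'(0)+J''(0)w+\mathcal N(w)$. On a small ball of
radius $\delta$ in $C^{1,\gamma}$, the map $\mathcal N$ has Lipschitz constant at
most $C\delta$. For the cap, Picard iteration gives a unique solution in a ball of
radius $C\rho^{3/4}$ in $C^{1,\beta}$.

For the ring, the norm of the inverse depends on the interval. However,
$\|p\|_{C^{\beta/2}}\to0$ uniformly as $\eps\to0$, by interpolation. So the
iteration converges in a ball of radius $o(1)$ in $C^{1,\beta/2}\times\R$. The
Schauder estimate
\begin{equation}\label{schauder}
\|w\|_{C^{1,\beta}}\le C\big(\|J''(0)w\|_{C^\beta}+\|w\|_{C^0}\big),
\end{equation}
where the first norm on the right is that of the data, is uniform in
$L\in[a/2,a]$. It shows that the iterates obey
$\|w_{j+1}\|_{C^{1,\beta}}\le C(\rho^{3/4}+\|w_j\|^2_{C^{1,\beta}})+o(1)$. Hence the
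first bound in \eqref{expand} holds. In both cases continuity follows from
uniqueness and compactness.

\emph{Expansion.} By the axial symmetry of $G$, we can extend $y$ to coordinates
$(y,t)$, $t\ge0$, on $\Sigma_0$ in which the principal part of $J''(0)$, frozen at
the contact point, is $\kappa^{-1}\int|\nabla\varphi|^2\,dy\,dt$. The constant
$\kappa$ is the same at all contact points. Scaling and the decay of the kernel of
$I$ give, on a fixed half-ball and for $p\in\mathcal P$,
\[
\|Ip\|_{C^\beta}+\|(y,t)\otimes\nabla Ip\|_{C^\beta}\le C\rho^{2-\beta}.
\]
Let $\tilde w=-\kappa\sum_i\chi_iIp_i$, with fixed cut-off functions $\chi_i$ equal
to $1$ near $\overline B_{\rho_0}$. The first order terms of the symmetric form
$J''(0)$ reduce to terms of order zero after integration by parts. Hence
$J''(0)\tilde w$ equals $-\sum p_i\,dy$ up to data of $C^\beta$ norm $C\rho^{7/4}$.
The data $J'(0)+\mathcal N(w)$ have norm at most $C\rho^{3/2}$. For the cap, the
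bounded inverse now gives $\|w-\tilde w\|_{C^{1,\beta}}\le C\rho^{3/2}$. For the
ring, the same bound follows from \eqref{schauder}, because
$\|w\|_{C^0}+|c|=o(1)$.
\end{proof}

We use two kinds of contact. In a \emph{lateral} contact, a cap presses against a
side of $\mathcal S$. Then $\Gamma$ denotes its height in the direction $e_+$, and
we put $\iota=1$. In a \emph{radial} contact, two bodies face each other in the
directions $\pm E_1$ and carry the same load $p$. Then $\Gamma$ and $\Gamma^0$
denote the sums of their heights, and we put $\iota=2$. In both cases
\[
\Gamma=\Gamma^0-\iota\kappa Ip+O_{C^{1,\beta}}(\rho^{3/2}),\qquad
y\cdot\nabla\Gamma^0\le-\frac{|y|^2}{2a}.
\]
Let $g=-\Gamma/(\iota\kappa)-Ip$. For small $\rho$, the function
$\rho^{-2}(g(\rho\,\cdot)-g(0))$ satisfies \eqref{gclass} with a constant $A$
determined by $\kappa$ and the reference surfaces alone. We fix this $A$. For
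$f\in[0,\bar\tau]$, let $\hat p$ be given by Lemma \ref{model} for this function
and the mass $f/\rho^n$. Define
\[
\mathcal T(\Gamma,p,f)=\rho\,\hat p(\cdot/\rho)\in\mathcal P .
\]
For $|y|\ge\rho$ we have $|\nabla Ip|\le C(n)f_0\rho$. We fix $f_0$ so small that
$y\cdot\nabla\Gamma<0$ for $\rho\le|y|\le\rho_0$, whenever $\rho$ is small. Then,
with the maximum taken over $\overline B_{\rho_0}$,
\begin{equation}\label{fixed}
\mathcal T(\Gamma,p,f)=p\quad\Longrightarrow\quad
\int p=f\ \text{ and }\ \Gamma=\max\Gamma\text{ on }\spt p .
\end{equation}

Call a cap \emph{squeezed} if $\eps=0$, its only loads are $p$ at $aE_2$ and the
mirror image of $p$ at $-aE_2$, and $\Gamma=\max\Gamma$ on $\spt p$. Its force is
$\tau=\int p$ and its indentation is $\ell=a-\max\Gamma$. Squeezed caps form a
compact set on which $\tau$ and $\ell$ are continuous, and $\tau=0$ implies
$\ell=0$.

\begin{lemma}\label{indent}
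If $\rho$ is small, every squeezed cap with $\tau>0$ has $\ell>0$.
\end{lemma}

\begin{proof}
On $\spt p$ we have $w=a-\ell-\Gamma^0\ge-\ell$. So \eqref{loaded} gives
$J'(w)w\le2\ell\tau$, and it also shows that $w\ne0$. Suppose $\ell\le0$ along a
sequence $\rho\to0$. We have
\[
J'(w)\varphi=J''(0)[w,\varphi]+o(1)\|w\|_{H^1}\|\varphi\|_{H^1}.
\]
By G\aa rding's inequality, $w/\|w\|_{H^1}$ subconverges weakly to some
$\hat w\ne0$ with $\int_{\p\Sigma_0}z_1\hat w=0$. Moreover
$J''(0)[\hat w,\varphi]=0$ whenever $\int_{\p\Sigma_0}z_1\varphi=0$ and $\varphi$
vanishes near $\pm aE_2$. The last restriction can be dropped, since points have
zero capacity for $n\ge2$. This contradicts the invertibility of the linearized
problem.
\end{proof}

\subsection{Balancing}
The \emph{tension} of a ring $U$ with free surface $\Sigma$ is
\[
T=\int_{\Sigma\cap\mathcal S_+}G(\nu)\,d\cH^{n-1}-n\,\cH^n(U\cap\mathcal S_+),
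\]
where $\mathcal S_+$ is the side of $\mathcal S$ with normal $e_+$. By symmetry,
$\nu$ and $\Psi(\nu)$ are tangent to the sides of $\mathcal S$. The integration by
parts leading to \eqref{press}, performed in $\mathcal S$ with $X=E_1$, therefore
gives
\begin{equation}\label{tension}
\int_{\p W\cap\mathcal S}\mathsf P\,\eta_1\,d\cH^{n-1}=-2T\sin\eps .
\end{equation}
As $\eps\to0$, $T$ tends to the tension $T_0$ of the ridge. If $U'$ is the
cross-section of the ridge, the Minkowski formula in one dimension less gives
$T_0=\frac n{n-1}\cH^n(U')>0$.

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a small $\rho$. By Lemma \ref{indent} and compactness, we can choose $s_1$,
then an integer $m$, and then $s_0$, with $0<s_0<s_1<a/2$, so that
$[a-s_1,a)\cap\mathcal R=\emptyset$ and every squeezed cap satisfies
\begin{equation}\label{choice}
\tau=\bar\tau\Rightarrow\ell>s_1,\qquad
\ell\ge s_1\Rightarrow\tau>T_0/m,\qquad
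\ell\le s_0\Rightarrow\tau<T_0/m .
\end{equation}

\textbf{Step 1: a fixed point.} We arrange $m$ caps along the $x_1$-axis, followed
by the ring as body number $m+1$. The unknowns are $L\in[a-s_1,a-s_0]$ and loads
$p_j,q_j\in\mathcal P$, $1\le j\le m$, which respect the symmetries and satisfy
$\int q_j\le\sqrt\eps$. They range over a compact convex set. The load $p_j$ and
its mirror image act on cap $j$ at $ae_\pm$. The load $q_j$ acts in the radial
contact between bodies $j$ and $j+1$.

For large $k$, Lemma \ref{solve} provides the bodies. Let $\Gamma_j$ be the lateral
heights, let $\Gamma_j'$ be the radial sums, and let $\tau_j=\int p_j$. Put the
centre of body $j$ at $R_jE_1$, where
\[
R_{m+1}=L/\eps,\qquad R_j=R_{j+1}-\max\Gamma_j' .
\]
Then cap $j$ protrudes from $\mathcal S$ by the signed amount
\[
b_j=\max\Gamma_j-R_j\sin\eps=\max\Gamma_j-L+O(\eps).
\]
Write $[t]_\alpha^{\alpha'}$ for the point of $[\alpha,\alpha']$ nearest to $t$.
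Consider the map
\begin{gather*}
p_j\mapsto\mathcal T\big(\Gamma_j,p_j,[\tau_j+b_j]_0^{\bar\tau}\big),\qquad
q_j\mapsto\mathcal T\Big(\Gamma_j',q_j,\,2\sin\eps\sum_{i\le j}\tau_i\Big),\\
L\mapsto\Big[L+\sum_{j=1}^m\tau_j-T\Big]_{a-s_1}^{a-s_0}.
\end{gather*}
For large $k$ it is a continuous self-map. By Schauder's theorem it has a fixed
point.

\textbf{Step 2: for some $k$, all $b_j=0$ and $\sum\tau_j=T$.} Let $k\to\infty$
along a subsequence on which the fixed points converge. Then $q_j\to0$ and
$L\to a-s$ with $s\in[s_0,s_1]$. By \eqref{fixed}, cap $j$ tends to a squeezed cap,
with force $\tau_j^\infty$ and indentation $\ell_j$. Also $b_j\to s-\ell_j$.

If $b_j>0$ infinitely often, then $\tau_j^\infty=\bar\tau$ and $\ell_j\le s_1$,
contrary to \eqref{choice}. If $b_j<0$ infinitely often, then $\tau_j^\infty=0$ and
$0=\ell_j\ge s_0$, which is absurd. So eventually $b_j=0$, and $\ell_j=s$ for all
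$j$.

If $\sum\tau_j<T$ infinitely often, then $s=s_1$ and $\sum\tau_j^\infty\le T_0$. If
$\sum\tau_j>T$ infinitely often, then $s=s_0$ and $\sum\tau_j^\infty\ge T_0$. Both
contradict \eqref{choice}. We fix a large $k$ in the subsequence.

\textbf{Step 3: the multipliers vanish.} Let
$f_j=\int q_j=2\sin\eps\sum_{i\le j}\tau_i$, with the convention that the term
$f_{j-1}$ is zero for $j=1$. On $\spt p_j$ we have $\nabla\Gamma_j=0$, that is,
$\eta=e_+$. By \eqref{press} with $X=E_1$ and by \eqref{force}, cap $j$ satisfies
\[
0=\int_{\p W}\mathsf P\,\eta_1
=f_j-f_{j-1}-2\tau_j\sin\eps+c\int_{\p\Sigma_0}\frac{z_1\eta_1}{V\cdot\eta}.
\]
The last integral is positive, so $c=0$. For the ring, \eqref{tension} and
\eqref{force} give
\[
-2T\sin\eps=-f_m+c\int_{\p\Sigma_0}\frac{z_1\eta_1}{V\cdot\eta}.
\]
Since $\sum\tau_j=T$, again $c=0$.

\textbf{Step 4: conclusion.} Outside the fixed coordinate patches, the reference
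bodies stay at a positive distance, independent of $\rho$, from each other, and so
do the reference caps from $\p\mathcal S$. All the functions $w$ are small. Hence
$b_j=0$ and the choice of the $R_j$ show that the caps lie in $\mathcal S$ and that
all bases are disjoint. Let $\Om$ be the union of the complete ring and of the $km$
caps obtained by reflecting repeatedly in the sides of $\mathcal S$.

By Step 3 and \eqref{force}, forces occur only on the supports of the loads. The
force $p_je_+\,dy$ acts on the side of $\mathcal S$, and it is cancelled by the
mirror image of the cap. Over $\spt q_j$, the contact lines of bodies $j$ and $j+1$
coincide and have opposite normals, by \eqref{fixed}. Their forces are
$\pm q_j\,\eta/\eta_1\,dy$, where $\eta$ is the normal of the $j$-th base, and these
cancel as well. So $\Om$ is critical. One of its components is a ring, which is not
convex. Thus the conclusion of Theorem \ref{main} fails for $\Om$.
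\end{proof}

\end{document}
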